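# Kuo condensation on several faces and on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu extended Kuo's four-point condensation to $2k$ vertices on one face of a planar graph. In this paper we remove both the restriction to one face and the assumption of planarity. For a planar graph with vertices marked on any number of faces, we give an explicit condensation formula in terms of the subgraphs obtained by removing at most one pair of vertices from each face. On a surface of Euler genus $h$, we show that condensation takes the form of the vanishing of Hankel determinants of order $2^h+1$, and that this order cannot be lowered. Each of these two results contains Ciucu's theorem. We also determine the variety cut out by all the condensation identities valid on a given surface. As an application, we prove that the largest Pfaffian number of a graph of genus $g$ is exactly $4^g$. The best previous general lower bound was $(8/3)^g$.

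## 1. Introduction

Write $\mathrm M(G)$ for the number of perfect matchings of a graph $G$. Kuo's graphical condensation [11], [12] states that if $a_1,a_2,a_3,a_4$ lie in this cyclic order on a face of a plane graph $G$, then

$$
\begin{aligned}
\mathrm M(G)\,\mathrm M(G\setminus\{a_1,a_2,a_3,a_4\})={}&\mathrm M(G\setminus\{a_1,a_2\})\,\mathrm M(G\setminus\{a_3,a_4\})\\
&-\mathrm M(G\setminus\{a_1,a_3\})\,\mathrm M(G\setminus\{a_2,a_4\})\\
&+\mathrm M(G\setminus\{a_1,a_4\})\,\mathrm M(G\setminus\{a_2,a_3\}).
\end{aligned}
\tag{1.1}
$$

Ciucu [5, Theorem 2.1] extended this to any $2k$ vertices in cyclic order on a face:

$$
\mathrm M(G)^{k-1}\,\mathrm M(G\setminus\{a_1,\dots,a_{2k}\})=\operatorname{Pf}\big[\mathrm M(G\setminus\{a_i,a_j\})\big]_{1\le i<j\le 2k}.
\tag{1.2}
$$

Other proofs and closely related identities can be found in [1], [2], [7], [9] and [18].

Formula (1.2) fails in general if the vertices lie on different faces, or if $G$ is not planar. Some Pfaffian formulas are known in these settings. Aizenman, Laínz Valcázar and Warzel [1] allow arbitrary vertices of a plane graph, but attach to each of them a disorder line along which the edge weights change sign. Galluccio and Loebl [8] and Tesler [19] write $\mathrm M(G)$, for $G$ of genus $g$, as a linear combination of $4^g$ Pfaffians of signed adjacency matrices. Pham [17] extends this to allow unmatched vertices on several faces. All these formulas involve auxiliary signed quantities. Unlike (1.1) and (1.2), they are not relations among the numbers $\mathrm M(G\setminus T)$ alone.

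In this paper we find such relations for any number of faces and for every closed surface. Theorem 2.1 extends (1.2) to an explicit formula for several faces of a plane graph. Theorem 3.1 extends it to several faces on an arbitrary surface. Theorem 3.2 characterizes all the polynomial relations that hold on a given surface.

We give two applications of this characterization. The least number of vertices on a face for which a condensation identity exists in genus $g$ is $2g+2\log_2g+O(1)$ (Corollary 3.5). Moreover, the number $4^g$ in the theorem of Galluccio, Loebl and Tesler is optimal for every $g$ (Theorem 4.1). This closes the gap left by the lower bound $(8/3)^g$ of Pant and Singh [15].

## 2. Graphical condensation on several faces

Our graphs are finite and loopless, may have parallel edges, and carry complex edge weights $w_e$. The weight $w(\mu)$ of a matching is the product of the weights of its edges, and $\mathrm M(G)$ is the total weight of the perfect matchings. In an *unweighted* graph all weights are $1$.

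All curves and discs are piecewise linear. In a *drawing* of $G$ on a surface, an edge passes through no vertex other than its ends. There are finitely many crossings, each a transversal crossing of two strands. An *embedding* is a drawing without crossings.

A drawing is *marked* by choosing pairwise disjoint closed discs $D_1,\dots,D_b$ such that $D_i$ meets the drawing precisely in a set $A_i$ of vertices on $\partial D_i$. For example, the $A_i$ can be disjoint sets of vertices on $b$ faces of a plane graph. Order $A_i$ by going once around $\partial D_i$, in either direction. Order $A=A_1\cup\dots\cup A_b$, which we assume nonempty, by listing $A_1$ first, then $A_2$, and so on. Order the whole vertex set $V$ by placing the unmarked vertices after $A$.

Call $T\subseteq A$ *even* if every $|T\cap A_i|$ is even, and write then $|T\cap A_i|=2t_i$. Call $T$ *thin* if every $|T\cap A_i|$ is $0$ or $2$.

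Let $\pi$ be a partition of an ordered set into blocks of even size. We write $|\pi|$ for the number of blocks, and $\operatorname{sgn}(\pi)$ for the sign of the permutation that lists the blocks one after another, each in increasing order. We set $(-1)!!=1$.

For a nonempty thin set $B$ with $|B|=2l$, define

$$
d(B)=\frac12\sum_{\rho}(-1)^{|\rho|-1}(|\rho|+1)!\;\mathrm M(G)^{l-|\rho|}\prod_{C\in\rho}\mathrm M(G\setminus C),
\tag{2.1}
$$

where $\rho$ runs over the partitions of $B$ into thin sets. Thus, for pairs $p\subseteq A_i$ and $q\subseteq A_j$ with $i\ne j$,

$$
d(p)=\mathrm M(G\setminus p),\qquad d(p\cup q)=\mathrm M(G)\,\mathrm M(G\setminus(p\cup q))-3\,\mathrm M(G\setminus p)\,\mathrm M(G\setminus q).
$$

**Theorem 2.1.** *Let $G$ be a marked plane graph with $|A_i|=2k_i$, and let $k=k_1+\dots+k_b$. Then*

$$
\mathrm M(G)^{k-1}\,\mathrm M(G\setminus A)=\sum_{\pi}\operatorname{sgn}(\pi)\,\frac{(2|\pi|-1)!!}{(2k_1-1)!!\cdots(2k_b-1)!!}\prod_{B\in\pi}d(B),
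\tag{2.2}
$$

*where $\pi$ runs over the partitions of $A$ into thin sets.*

If $b=1$, the nonempty thin sets are the pairs and the fraction equals $1$, so (2.2) is exactly (1.2). Faces with an odd number of marked vertices are treated in Remark 1.

The proof starts from a statement about signs. We allow crossings in it, because they are needed in Section 3. Without marked vertices the statement is due to Tesler [19]; for one face compare Speyer [18]. Let $\operatorname{cr}(\mu)$ be the number of crossings, including self-crossings, among the edges of a matching $\mu$.

**Proposition 2.2.** *For every marked drawing of $G$ in the plane there are nonzero complex numbers $s_0$ and $s_e$, $e\in E(G)$, such that*

$$
(-1)^{\operatorname{cr}(\mu)}=s_0\operatorname{sgn}(\mu)\prod_{e\in\mu}s_e
\tag{2.3}
$$

*for every even $T\subseteq A$ and every perfect matching $\mu$ of $G\setminus T$.*

*Proof.* We first reduce to the case in which each $A_i$ is ordered clockwise. Let $a=|A_i\setminus T|$. Reversing the order of $A_i$ multiplies $\operatorname{sgn}(\mu)$ by $(-1)^{\binom a2}$, and by a further $-1$ for each edge of $\mu$ with both ends in $A_i$. The parity of $a$ does not depend on $T$. Hence $(-1)^{\binom a2}$ is a fixed multiple of

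$$
(\sqrt{-1})^{a}=\prod_{e\in\mu}(\sqrt{-1})^{|e\cap A_i|}.
$$

All these factors can be absorbed into $s_0$ and the $s_e$.

After a homeomorphism of the plane, we may now assume that the vertices lie on the horizontal axis in their given order, and that $D_i$ is a rectangle below the axis whose top side contains $A_i$.

Let $\gamma_e$ be the curve representing the edge $e$. Join the ends of $e$ by a second arc $\gamma'_e$ through the open upper half-plane, choosing these arcs in general position. For a vertex $v\notin e$, let $\nu_e(v)$ be the winding number modulo $2$ of the closed curve $\gamma_e\cup\gamma'_e$ around $v$. Denote numbers of intersections by a dot. For disjoint edges $e$ and $f$ we have, modulo $2$,

$$
(\gamma_e\cup\gamma'_e)\cdot\gamma_f\equiv\sum_{v\in f}\nu_e(v),\qquad(\gamma_f\cup\gamma'_f)\cdot\gamma'_e\equiv\sum_{v\in e}\nu_f(v).
$$

Add these congruences, and then sum over all pairs of edges of $\mu$. This gives

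$$
\sum_{\{e,f\}\subseteq\mu}\big(\gamma_e\cdot\gamma_f+\gamma'_e\cdot\gamma'_f\big)\equiv\sum_{e\in\mu}\ \sum_{v\in V\setminus(T\cup e)}\nu_e(v).
\tag{2.4}
$$

The disc $D_i$, with any ends of $e$ deleted, is connected and misses $\gamma_e\cup\gamma'_e$. So for $e\in\mu$ the function $\nu_e$ is constant on $T\cap A_i$. As this set has even size, the inner sum on the right of (2.4) may be extended to all $v\in V\setminus e$. It then depends only on $e$.

Finally, $\gamma'_e\cdot\gamma'_f$ is odd exactly when the ends of $e$ and $f$ interlace, and $\operatorname{sgn}(\mu)$ is $-1$ raised to the number of interlacing pairs. Thus (2.3) holds with $s_0=1$ and

$$
s_e=(-1)^{\operatorname{cr}(\{e\})+\sum_{v\notin e}\nu_e(v)}.\qquad\square
$$

Let $\xi_u$, $u\in A$, be the generators of an exterior algebra over $\mathbb C$. Let $\xi_T$ be the product of the $\xi_u$, $u\in T$, in increasing order. Elements of even degree commute. We write $L_T$ for the principal submatrix of $L$ indexed by $T$. The empty matrix has Pfaffian $1$, and matrices of odd order have Pfaffian $0$.

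The following facts are classical; see for instance [3, Appendix A].

**Lemma 2.3.** (a) *If $L$ is skew-symmetric, then*

$$
\exp\Big(\sum_{u<v}L_{uv}\xi_u\xi_v\Big)=\sum_T\operatorname{Pf}(L_T)\,\xi_T.
$$

(b) *Let $K$ be an invertible skew-symmetric matrix indexed by $V=\{1,\dots,N\}$, and put $K^*_{uv}=(-1)^{u+v}(K^{-1})_{uv}$. Then $K^{**}=K$, and for every $T\subseteq V$,*

$$
\operatorname{Pf}(K_{V\setminus T})=\operatorname{Pf}(K)\operatorname{Pf}(K^*_T).
$$

(c) *Let $y_1,\dots,y_b$ be independent standard real Gaussian variables, so that $\mathbb E\,y_i^{2t}=(2t-1)!!$ and the odd moments vanish. Let $z_1,\dots,z_b$ be independent standard complex Gaussian variables, so that $\mathbb E\,z_i^t\bar z_i^{t'}=t!\,\delta_{tt'}$. As formal power series in the entries of $\Omega$,*

$$
\mathbb E\exp\Big(\sum_{i,j}\Omega_{ij}y_iy_j\Big)=\det(I-2\Omega)^{-1/2},\qquad\mathbb E\exp\Big(\sum_{i,j}\Omega_{ij}z_i\bar z_j\Big)=\det(I-\Omega)^{-1},
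$$

*where $\Omega$ is symmetric in the first formula.* $\square$

Let $\mathcal E$ be the collection of even subsets of $A$, and define $m_G\in\mathbb C^{\mathcal E}$ by $m_G(T)=\mathrm M(G\setminus T)$. Call a function on $\mathcal E$ *Pfaffian* if it has the form $T\mapsto c\operatorname{Pf}(L_T)$, with $c\in\mathbb C$ and $L$ a skew-symmetric matrix indexed by $A$. For any constant $c$ and any skew-symmetric $K$ indexed by $V$,

$$
T\mapsto c\operatorname{Pf}(K_{V\setminus T})\quad\text{is a limit of Pfaffian functions.}
\tag{2.5}
$$

Indeed, this function is zero if $|V|$ is odd. Otherwise $K$ is a limit of invertible skew-symmetric matrices, and Lemma 2.3(b) applies.

The entries of $L$ that join different faces are not among the values of a Pfaffian function. The main step in the following proof is to eliminate them.

*Proof of Theorem 2.1.* Let $K$ be the skew-symmetric matrix with $K_{uv}=\sum_{e=uv}s_ew_e$ for $u<v$. Since there are no crossings, Proposition 2.2 gives $m_G(T)=s_0\operatorname{Pf}(K_{V\setminus T})$. Both sides of (2.2) are homogeneous polynomials of degree $k$ in the values of $m_G$. By (2.5), it suffices to prove (2.2) with $m_G$ replaced by a function $m(T)=\operatorname{Pf}(L_T)$. Note that $m(\emptyset)=1$.

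Put

$$
\Omega_{ij}=\frac12\sum_{u\in A_i,\,v\in A_j}L_{uv}\,\xi_u\xi_v.
$$

Then $\Omega$ is a symmetric $b\times b$ matrix with commuting nilpotent entries. By Lemma 2.3(a),

$$
\exp\Big(\sum_{i,j}\Omega_{ij}y_iy_j\Big)=\sum_{T\subseteq A}\operatorname{Pf}(L_T)\prod_iy_i^{|T\cap A_i|}\,\xi_T.
$$

Taking expectations removes the sets that are not even, and Lemma 2.3(c) gives

$$
\Psi:=\sum_{T\in\mathcal E}\Big(\prod_{i=1}^b(2t_i-1)!!\Big)m(T)\,\xi_T=\det(I-2\Omega)^{-1/2}.
\tag{2.6}
$$

Now $\det(I-2\Omega)=\sum_{J\subseteq\{1,\dots,b\}}(-2)^{|J|}\det\Omega_J$. Each monomial of $\det\Omega_J$ contains exactly two generators from each $A_i$ with $i\in J$, and no others. Hence

$$
\Psi^{-2}=1-2\Delta,
\tag{2.7}
$$

where $\Delta$ is a linear combination of the $\xi_B$ with $B$ thin and nonempty.

To find the coefficients of $\Delta$, expand

$$
\Psi^{-2}=\sum_{n\ge0}(-1)^n(n+1)(\Psi-1)^n.
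$$

Let $B$ be thin. Every even subset $C$ of $B$ is thin, so $\xi_C$ has coefficient $m(C)$ in $\Psi$. Every partition $\rho$ of $B$ into thin sets has sign $+1$, since it only permutes pairs that are consecutive in $B$. Therefore the coefficient of $\xi_B$ in $(\Psi-1)^n$ is $n!\sum_{|\rho|=n}\prod_{C\in\rho}m(C)$. Comparing with (2.1), we get $\Delta=\sum_Bd(B)\,\xi_B$.

By (2.7),

$$
\Psi=(1-2\Delta)^{-1/2}=\sum_{n\ge0}(2n-1)!!\,\frac{\Delta^n}{n!}.
$$

Equating the coefficients of $\xi_A$ gives (2.2). $\square$

**Remark 1.** If some of the $|A_i|$ are odd, let $U$ consist of one vertex from each such $A_i$. Theorem 2.1, applied to $G\setminus U$, is then a formula for $\mathrm M(G\setminus A)$.

More generally, let $U\subseteq A$ be arbitrary, and let $G$ be embedded in any surface. For each $u\in U$, pull the disc slightly away from $u$, join $u$ by an edge of weight $1$ to a new vertex on the boundary of the disc, and mark this vertex in place of $u$. The resulting graph $G'$ satisfies

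$$
m_{G'}(T)=\mathrm M(G\setminus(U\triangle T)).
\tag{2.8}
$$

So every identity in this paper remains true when $\mathrm M(G\setminus T)$ is replaced throughout by $\mathrm M(G\setminus(U\triangle T))$.

**Remark 2.** Thin sets cannot be condensed further: for thin $B$, the number $\mathrm M(G\setminus B)$ is not determined by the values of $m_G$ on the proper even subsets of $B$. To see this, let $A_i=\{u_i,v_i\}$ and $B=A$. Consider the plane graph consisting of the edges $v_1u_2,\,v_2u_3,\dots,v_bu_1$. Consider also the graph of $2b$ disjoint edges, each joining a marked vertex to an unmarked one. For both graphs $m_G(\emptyset)=1$, and $m_G$ vanishes on the other proper even subsets of $A$. However, $m_G(A)$ is $1$ for the first graph and $0$ for the second.

For bipartite graphs there is a shorter formula, which extends [5, Corollary 2.4]. Call $T\subseteq A$ *neutral* if every $T\cap A_i$ has as many black as white vertices.

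**Theorem 2.4.** *In Theorem 2.1, suppose that $G$ is bipartite with color classes of equal size, and that $A$ is neutral. Then*

$$
\mathrm M(G)^{k-1}\,\mathrm M(G\setminus A)=\sum_\pi\operatorname{sgn}(\pi)\,\frac{|\pi|!}{k_1!\cdots k_b!}\prod_{B\in\pi}d'(B).
\tag{2.9}
$$

*Here $\pi$ runs over the partitions of $A$ into thin neutral sets, and $d'(B)$ is given by (2.1) with $\frac12(|\rho|+1)!$ replaced by $|\rho|!$.*

*Proof.* The matrix $K$ now vanishes on pairs of vertices of the same color. It is a limit of invertible skew-symmetric matrices with this property, and the property passes from $K$ to $K^*$. So we may replace $m_G$ by $m(T)=\operatorname{Pf}(L_T)$, where $L$ has the same property.

Let $\Omega_{ij}$ be the sum of $L_{uv}\xi_u\xi_v$ over black $u\in A_i$ and white $v\in A_j$. Lemma 2.3(a) and the second formula of Lemma 2.3(c) give

$$
\Psi':=\sum_{T\text{ neutral}}t_1!\cdots t_b!\;m(T)\,\xi_T=\det(I-\Omega)^{-1}.
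$$

Hence $1/\Psi'=1-\Delta'$, where $\Delta'$ involves only nonempty thin neutral sets. Expanding $1/\Psi'=\sum_n(-1)^n(\Psi'-1)^n$ shows, as before, that $\xi_B$ has coefficient $d'(B)$ in $\Delta'$. Equating the coefficients of $\xi_A$ in $\Psi'=\sum_n(\Delta')^n$ gives (2.9). $\square$

## 3. Graphical condensation on surfaces

Let $\Sigma$ be a closed connected surface of Euler genus $h$. Thus $h=2g$ for the sphere with $g$ handles, and $h$ is the number of crosscaps if $\Sigma$ is not orientable. From now on

$$
r=2^h.
$$

For a marked graph $G$ embedded in $\Sigma$, and for $j\ge0$, define

$$
\Phi_j=j!\sum_{T\in\mathcal E,\ t_1=j}\Big(\prod_{i=2}^b(2t_i-1)!!\Big)\,\mathrm M(G\setminus T)\,\xi_T.
\tag{3.1}
$$

These elements of the exterior algebra commute with one another.

**Theorem 3.1.** *For every marked graph embedded in $\Sigma$, and all nonnegative integers $p_0,\dots,p_r$ and $q_0,\dots,q_r$,*

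$$
\det\big[\Phi_{p_\alpha+q_\beta}\big]_{0\le\alpha,\beta\le r}=0.
\tag{3.2}
$$

*The order $r+1$ cannot be lowered. More precisely, suppose that $0\le p_1<\dots<p_r$, that $0\le q_1<\dots<q_r$, and that $|A_1|\ge2\sum_{\alpha=1}^r(p_\alpha+q_\alpha)$. Then $\det[\Phi_{p_\alpha+q_\beta}]_{1\le\alpha,\beta\le r}\ne0$ for some simple unweighted marked graph embedded in $\Sigma$.*

Each coefficient of (3.2) is a relation of degree $r+1$ among the numbers $\mathrm M(G\setminus T)$, and this degree does not depend on the number of faces. On the sphere, (3.2) gives $\Phi_0\Phi_k=\Phi_1\Phi_{k-1}$, and hence $\Phi_0^{k-1}\Phi_k=\Phi_1^k$. For $b=1$ and $|A|=2k$, the coefficient of $\xi_A$ in this equation is $k!$ times (1.2).

We deduce Theorem 3.1 from a description of all the relations valid on $\Sigma$. Let $X_j\subseteq\mathbb C^{\mathcal E}$ be the Zariski closure of the set of sums of $j$ Pfaffian functions, with $X_0=\{0\}$. It follows from the definition that

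$$
X_j\subseteq X_{j+1},\qquad X_j+X_{j'}\subseteq X_{j+j'},\qquad\dim X_j\le j\left(\binom{|A|}2+1\right).
\tag{3.3}
$$

For $b=1$, the $X_j$ are the cones over the secant varieties of the spinor variety; see [14].

**Theorem 3.2.** *Fix $\Sigma$, the discs $D_i$ and the ordered sets $A_i$.*

(a) *For every marked graph $G$ embedded in $\Sigma$, we have $m_G\in X_r$.*

(b) *Every sum of $r$ Pfaffian functions equals $m_G$ for some weighted marked graph $G$ embedded in $\Sigma$.*

(c) *A polynomial on $\mathbb C^{\mathcal E}$ vanishes at $m_G$ for all simple unweighted marked graphs $G$ embedded in $\Sigma$ if and only if it vanishes on $X_r$.*

Part (a) is a version of the known formulas of [8], [17] and [19]. For one face on the sphere, part (b) belongs to the theory of matchgates [2]. The new point is that on a general surface the $r$ summands can be prescribed independently of one another.

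We use the standard planar model of $\Sigma$, as in [6], [13] and [19]. The complement of an open disc in $\Sigma$ is a disc $\Pi$ with $h$ bands attached. In the orientable case the bands are untwisted and form $g$ consecutive interlaced pairs. In the nonorientable case they are consecutive, and each has a half twist.

Say that a marked drawing is in *normal position* if it lies in this model, its vertices, crossings and discs lie in the interior of $\Pi$, and its edges run along the bands in parallel strands. Any marked drawing can be brought into normal position by an isotopy. For an edge or a matching $\mu$, let $x_j(\mu)$ be the number of its strands in the $j$th band.

For a marked drawing on $\Sigma$, put

$$
Z_G(T)=\sum_\mu(-1)^{\operatorname{cr}(\mu)}w(\mu),
$$

where $\mu$ runs over the perfect matchings of $G\setminus T$, and crossings are counted on $\Sigma$. For an embedding, $Z_G=m_G$.

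**Proposition 3.3.** *For a marked drawing in normal position there are nonzero constants $c_\chi$, $\chi\in\{0,1\}^h$, and $\sigma_e$, $e\in E(G)$, independent of the weights, such that for all even $T$,*

$$
Z_G(T)=\sum_{\chi\in\{0,1\}^h}c_\chi\operatorname{Pf}\big(K^\chi_{V\setminus T}\big).
\tag{3.4}
$$

*Here $K^\chi$ is the skew-symmetric matrix with*

$$
K^\chi_{uv}=\sum_{e=uv}(-1)^{\chi\cdot x(e)}\sigma_ew_e\qquad(u<v).
\tag{3.5}
$$

*Proof.* Lay the model in the plane, with the bands outside $\Pi$. In the orientable case, each strand of a band then crosses each strand of its partner once. In the nonorientable case, any two strands of the same band cross once, at the half twist. There are no other new crossings. So a matching $\mu$ has $\operatorname{cr}(\mu)+Q(x(\mu))$ crossings in the plane, where

$$
Q(x)=\sum_{j=1}^gx_{2j-1}x_{2j}\qquad\text{or}\qquad Q(x)=\sum_{j=1}^h\binom{x_j}2,
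$$

respectively. For nonnegative integers $a$ and $a'$ we have

$$
(-1)^{aa'}=\tfrac12\big(1+(-1)^a+(-1)^{a'}-(-1)^{a+a'}\big),
$$

$$
(-1)^{\binom a2}=(\sqrt{-1})^a\Big(\tfrac{1-\sqrt{-1}}2+\tfrac{1+\sqrt{-1}}2(-1)^a\Big).
$$

Let $\zeta=1$ in the orientable case, and $\zeta=\sqrt{-1}$ otherwise. Multiplying these identities over the pairs of bands, respectively over the bands, gives

$$
(-1)^{Q(x)}=\zeta^{x_1+\dots+x_h}\sum_\chi c'_\chi(-1)^{\chi\cdot x},
$$

with every $c'_\chi\ne0$. By Proposition 2.2, applied to the drawing in the plane,

$$
(-1)^{\operatorname{cr}(\mu)}=(-1)^{Q(x(\mu))}\,s_0\operatorname{sgn}(\mu)\prod_{e\in\mu}s_e.
$$

Since $x(\mu)=\sum_{e\in\mu}x(e)$, formula (3.4) follows, with $c_\chi=s_0c'_\chi$ and $\sigma_e=s_e\zeta^{x_1(e)+\dots+x_h(e)}$. $\square$

Crossings can be removed by means of the crossover gadget of Cai and Gorenstein [2]. We include the short verification.

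**Lemma 3.4.** *For every marked drawing of a weighted graph $G$ on $\Sigma$, there is a weighted graph $G'$ embedded in $\Sigma$, with the same marking, such that $m_{G'}=Z_G$.*

*Proof.* Let $\Gamma$ be the hexagon with vertices $1,2,6,3,4,5$ in cyclic order and edges of weight $1$, together with the chord $56$ of weight $-1$. For $S\subseteq\{1,2,3,4\}$, direct inspection gives

$$
\mathrm M(\Gamma\setminus S)=\begin{cases}1&\text{if }S=\emptyset,\ \{1,3\}\text{ or }\{2,4\},\\-1&\text{if }S=\{1,2,3,4\},\\0&\text{otherwise.}\end{cases}
$$

Replace a small neighborhood of each crossing by a copy of $\Gamma$, attaching the four loose ends to $1,2,3,4$ in cyclic order. Each edge $e$ of $G$ is cut into segments, which become edges of $G'$. Give one of these segments weight $w_e$, and the others weight $1$.

Group the perfect matchings of $G'\setminus T$ by the set of segments they use. By the values above, a group contributes zero unless it uses all or none of the segments of each edge of $G$. The remaining groups correspond to the perfect matchings $\mu$ of $G\setminus T$, and the group of $\mu$ contributes $(-1)^{\operatorname{cr}(\mu)}w(\mu)$. $\square$

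*Proof of Theorem 3.2.* Part (a) follows from (3.4) and (2.5).

For (b), let $V$ consist of $A$ and $|A|$ further vertices. We first show that every Pfaffian function $c\operatorname{Pf}(L_T)$ equals $\operatorname{Pf}(K_{V\setminus T})$ for some skew-symmetric $K$ indexed by $V$. If $c=0$, take $K=0$. Otherwise choose a square matrix $N$ such that

$$
\tilde L=\begin{bmatrix}L&N\\-N^{\mathsf T}&0\end{bmatrix}
$$

has Pfaffian $1/c$. This is possible because $\operatorname{Pf}(\tilde L)=\pm\det N$. Let $K=\tilde L^*$. Lemma 2.3(b) with $T=V$ gives $\operatorname{Pf}(K)=c$. The same lemma then gives $\operatorname{Pf}(K_{V\setminus T})=c\operatorname{Pf}(L_T)$ for $T\subseteq A$.

We may assume that $V$ and the discs lie in the interior of $\Pi$. For each pair $u<v$ in $V$ and each $\eta\in\{0,1\}^h$, draw an edge $e(u,v,\eta)$ from $u$ to $v$ that avoids the discs except at its ends and runs exactly $\eta_j$ times along the $j$th band. Crossings are allowed inside $\Pi$. For this drawing, (3.5) reads

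$$
K^\chi_{uv}=\sum_{\eta\in\{0,1\}^h}(-1)^{\chi\cdot\eta}\,\sigma_{e(u,v,\eta)}\,w_{e(u,v,\eta)}.
$$

The matrix $[(-1)^{\chi\cdot\eta}]_{\chi,\eta}$ is invertible, and the $\sigma_e$ are nonzero. So the weights can be chosen to make the $r$ matrices $K^\chi$ equal to any prescribed skew-symmetric matrices.

The $c_\chi$ are also nonzero. By (3.4) and the first step, we can therefore make $Z_G$ equal to any given sum of $r$ Pfaffian functions. Lemma 3.4 now proves (b).

In (c), the "if" direction follows from (a). Conversely, suppose that a polynomial $F$ vanishes at $m_G$ for all simple unweighted marked graphs in $\Sigma$. An edge of positive integer weight $n$ can be replaced by $n$ parallel unweighted paths of length three, without changing $m_G$ or the surface. Doing this to every edge gives a simple graph.

Thus, for any fixed embedded marked graph $G$, the expression $F(m_G)$ is a polynomial in the weights that vanishes whenever all the weights are positive integers. It is therefore identically zero. By (b), $F$ vanishes on all sums of $r$ Pfaffian functions, and hence on $X_r$. $\square$

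*Proof of Theorem 3.1.* Formula (3.1) defines $\Phi_j$ for any $m\in\mathbb C^{\mathcal E}$ in place of $m_G$, and $\Phi_j$ is linear in $m$.

Suppose first that $m(T)=\operatorname{Pf}(L_T)$. By (2.7) we can write $\Psi^{-2}=P-2R$, where the terms of $P$ have $t_1=0$ and those of $R$ have $t_1=1$. The constant term of $P$ is $1$, so

$$
\Psi=P^{-1/2}\sum_{j\ge0}\frac{(2j-1)!!}{j!}\,(R/P)^j.
$$

By (2.6) and (3.1), the part of $\Psi$ with $t_1=j$ is $(2j-1)!!\,\Phi_j/j!$. Hence $\Phi_j=P^{-1/2}(R/P)^j$.

For a sum of $r$ Pfaffian functions it follows that

$$
\Phi_{p+q}=\sum_{l=1}^r\theta_l^{\,p}\,\kappa_l\,\theta_l^{\,q}
$$

for suitable elements $\kappa_l,\theta_l$ of the even subalgebra. The matrix in (3.2) is then the product of an $(r+1)\times r$ matrix and an $r\times(r+1)$ matrix over a commutative ring, so its determinant is zero. The coefficients of this determinant are polynomials in $m$. They therefore vanish on $X_r$, and (3.2) follows from Theorem 3.2(a).

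For the second assertion, let $k=\sum_{\alpha=1}^r(p_\alpha+q_\alpha)$. Number the first $2k$ vertices of $A_1$ by $1,\dots,2k$, and choose $L$ so that

$$
\omega:=\sum_{u<v}L_{uv}\xi_u\xi_v=\xi_1\xi_2+\dots+\xi_{2k-1}\xi_{2k}.
$$

For $m(T)=\sum_{l=1}^r\operatorname{Pf}((lL)_T)$, Lemma 2.3(a) gives $\Phi_j=\sum_{l=1}^rl^j\omega^j$. Therefore

$$
\det\big[\Phi_{p_\alpha+q_\beta}\big]_{1\le\alpha,\beta\le r}=\det\big[l^{p_\alpha}\big]_{l,\alpha}\,\det\big[l^{q_\beta}\big]_{l,\beta}\;\omega^k.
$$

The two generalized Vandermonde determinants are nonzero, and $\omega^k=k!\,\xi_1\cdots\xi_{2k}\ne0$. So some coefficient of this minor does not vanish on $X_r$. Theorem 3.2(c) supplies the required graph. $\square$

**Remark 3.** Like (1.2), Theorem 3.1 yields a recurrence for $\mathrm M(G\setminus A)$. Let $b=1$ and $|A|=2k\ge2r(r+1)$. By Remark 1 with $U=A$, identity (3.2) holds for

$$
\Phi_j=j!\sum_{|T|=2j}\mathrm M(G\setminus(A\setminus T))\,\xi_T.
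$$

Take $(p_\alpha)=(0,1,\dots,r)$ and $(q_\beta)=(0,1,\dots,r-1,k-r^2)$. The entry $\Phi_0=\mathrm M(G\setminus A)$ occurs only in the top left corner. The coefficient of $\xi_A$ in (3.2) therefore has the form

$$
F_1\cdot\mathrm M(G\setminus A)=F_2,
$$

where $F_1$ and $F_2$ are explicit polynomials in the numbers $\mathrm M(G\setminus T)$ with $T\subsetneq A$. By the second assertion of Theorem 3.1 and (2.8), $F_1$ does not vanish identically on graphs embedded in $\Sigma$. On the sphere, $F_1=k!\,\mathrm M(G)$.

Identity (3.2) is trivial unless $|A_1|\ge2r(r+1)$. Theorem 3.2 shows that relations already exist for far fewer vertices, although our proof does not exhibit them. The use of covering codes below is borrowed from the study of secant varieties of Segre varieties [4].

**Corollary 3.5.** *Let $b=1$ and $|A|=n\ge2$. Call a nonzero polynomial on $\mathbb C^{\mathcal E}$ a condensation identity if it vanishes at $m_G$ for every marked graph embedded in $\Sigma$. Such an identity exists if $2^n/n^2>2^h$, and none exists if $2^n/n^2\le2^{h-3}$. In particular, as $h\to\infty$, the least $n$ for which one exists is*

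$$
h+2\log_2h+O(1).
$$

*Proof.* By Theorem 3.2, an identity exists if and only if $X_r\ne\mathbb C^{\mathcal E}$. If $2^n/n^2>r$, then (3.3) gives

$$
\dim X_r\le rn^2/2<2^{n-1}=|\mathcal E|,
$$

which proves the first claim.

Suppose now that $2^{n+3}/n^2\le r$. Identify $\mathcal E$ with $\{0,1\}^{n-1}$ by ignoring the last vertex. Write $n-1=l_1+l_2$ with $l_i+1\ge n/2$. In $\{0,1\}^l$, take the longest Hamming code of length at most $l$, and let the remaining coordinates be arbitrary. This code has covering radius at most $1$ and size at most $2^{l+1}/(l+1)$.

The product of these codes for $l_1$ and $l_2$ is a family $\mathcal C\subseteq\mathcal E$ with $|\mathcal C|\le2^{n+3}/n^2\le r$. For each $T\in\mathcal E$, some $U\in\mathcal C$ differs from $T$ in at most two of the first $n-1$ vertices. Since $|U\triangle T|$ is even, we have $|U\triangle T|\le2$.

For $U\in\mathcal C$, consider the polynomial map sending $(c,L)$ to the function $T\mapsto c\operatorname{Pf}(L_{U\triangle T})$. Its values lie in $X_1$, by (2.8) and parts (a) and (b) of Theorem 3.2 for the sphere. The image of its differential at $(1,0)$ consists of all functions supported on $\{T:|U\triangle T|\le2\}$.

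Add these maps over $U\in\mathcal C$, with independent parameters. The sum takes values in $X_r$, and its differential is surjective at one point. So $X_r$ contains a nonempty open set, and $X_r=\mathbb C^{\mathcal E}$. $\square$

## 4. The Pfaffian number of graphs of genus $g$

Let $H$ be a simple graph whose edge weights $w_e$ are independent indeterminates. By a *Pfaffian of $H$* we mean $\operatorname{Pf}(K)$, where $K$ is skew-symmetric, $K_{uv}=\lambda_{uv}w_{uv}$ for each edge $uv$ with $u<v$, and $K_{uv}=0$ for non-edges. The $\lambda_{uv}$ are arbitrary complex constants.

The *Pfaffian number* $\operatorname{pf}(H)$ is the least number of Pfaffians of $H$, with all $\lambda_{uv}=\pm1$, of which $\mathrm M(H)$ is a real linear combination. By [8] and [19], $\operatorname{pf}(H)\le4^g$ if $H$ has orientable genus at most $g$.

Junchaya, Miranda and Lucchesi [10] proved that Pfaffian numbers are unbounded. Pant and Singh [15] obtained the lower bound $(8/3)^g$ from $g$ disjoint copies of $K_{3,3}$. They also showed that two copies have Pfaffian number $13$ [16], so that these graphs fall short of $4^g$. For the Ising partition function, in a different model of Pfaffian representations, optimality of $4^g$ was proved by Loebl and Masbaum [13].

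**Theorem 4.1.** *On every closed connected surface of Euler genus $h$ there is an embedded simple graph $H$ such that $\mathrm M(H)$ is not a complex linear combination of fewer than $2^h$ Pfaffians of $H$. In particular, for every $g\ge0$,*

$$
\max\{\operatorname{pf}(H):H\text{ has orientable genus at most }g\}=4^g.
\tag{4.1}
$$

*Proof.* Choose $b$ so large that $2^b>r\big(\binom{2b}2+1\big)$, and let each of $A_1,\dots,A_b$ consist of two vertices. The even sets are the unions of these pairs, so $|\mathcal E|=2^b$. By (3.3), $X_r\ne\mathbb C^{\mathcal E}$.

The Pfaffian functions span $\mathbb C^{\mathcal E}$. Indeed, let $L$ be block diagonal, with the entry $\tau_i$ above the diagonal in the block of $A_i$. Then the values $\operatorname{Pf}(L_T)=\prod_{A_i\subseteq T}\tau_i$ are distinct monomials in the $\tau_i$, so no nonzero linear form vanishes on all these functions.

A standard argument about secant varieties now shows that $X_{r-1}\ne X_r$. If the two were equal, (3.3) would give $X_{r-1}+X_1\subseteq X_{r-1}$. Then $X_{r-1}$ would contain every finite sum of Pfaffian functions, and hence all of $\mathbb C^{\mathcal E}$, a contradiction.

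So some polynomial vanishes on $X_{r-1}$ but not on $X_r$. By Theorem 3.2(c), there is a simple unweighted marked graph $G$ embedded in $\Sigma$ with

$$
m_G\notin X_{r-1}.
\tag{4.2}
$$

Replacing every edge by a path of length three does not change $m_G$. We may therefore assume that no two marked vertices are adjacent. Let $H$ be obtained from $G$ by joining the two vertices of each $A_i$ by an edge $f_i$ across $D_i$. Then $H$ is simple and is embedded in $\Sigma$.

Suppose that $\mathrm M(H)=\sum_{l=1}^jc_l\operatorname{Pf}(K^l)$, where the $\operatorname{Pf}(K^l)$ are Pfaffians of $H$. Reordering the vertices only changes signs, so we may use the order of Section 2. Set $w_{f_i}=\tau_i$, and set all other weights equal to $1$. Let $\lambda_{l,i}$ be the constant multiplying $\tau_i$ above the diagonal of $K^l$. Let $\bar K^l$ be the value of $K^l$ at $\tau_1=\dots=\tau_b=0$.

For $T\in\mathcal E$, compare the coefficients of $\prod_{A_i\subseteq T}\tau_i$. The two vertices of each $A_i$ are consecutive, so no further signs arise, and we obtain

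$$
m_G(T)=\sum_{l=1}^jc_l\Big(\prod_{A_i\subseteq T}\lambda_{l,i}\Big)\operatorname{Pf}\big(\bar K^l_{V\setminus T}\big).
\tag{4.3}
$$

Multiplying a Pfaffian function by $\prod_{A_i\subseteq T}\lambda_{l,i}$ gives a Pfaffian function again: one scales the row and column of the first vertex of each $A_i$ by $\lambda_{l,i}$. By (2.5), each summand in (4.3) therefore lies in $X_1$. Thus $m_G\in X_j$, and (4.2) forces $j\ge r=2^h$.

For the orientable surface of genus $g$ this gives $\operatorname{pf}(H)\ge4^g$. Together with the upper bound of [8] and [19], it proves (4.1). $\square$
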